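\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\km}{\kappa_{\max}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sp}{Sp}

\title[Robin eigenvalues at a curvature maximum]{A short proof of the eigenvalue expansion for the Robin Laplacian at a curvature maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of B.~Helffer and A.~Kachmar which expands, to all orders, the low-lying eigenvalues of a strongly attractive Robin Laplacian in a planar domain whose curvature has a unique, non-degenerate maximum. The trial states come from a triangular system for polynomials. The lower bound comes from completing a square and taking a weak limit. No Agmon estimates, partitions of unity or effective boundary operators are needed.
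\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded or exterior $C^\infty$ domain, whose boundary $\Gamma$ consists of finitely many closed curves, and let $\nu$ be its outward unit normal. For $\gamma<0$, we consider the Robin Laplacian
\[
\mathcal P^\gamma=-\Delta,\qquad
D(\mathcal P^\gamma)=\{u\in H^2(\Omega):\ \nu\cdot\nabla u+\gamma u=0\ \text{on }\Gamma\}.
\]
It is self-adjoint in $L^2(\Omega)$, with quadratic form
\[
H^1(\Omega)\ni u\mapsto\int_\Omega|\nabla u|^2\,dx+\gamma\int_\Gamma|u|^2\,ds .
\]
We write $\lambda_1(\gamma)\le\lambda_2(\gamma)\le\cdots$ for its min-max values, $\kappa$ for the curvature of $\Gamma$ (positive when $\Omega$ is a disc), and $\km$ for the maximum of $\kappa$. As $\gamma\to-\infty$,
\[
\lambda_n(\gamma)=-\gamma^2+\gamma\km+o(|\gamma|);
\]
see \cite{LP} for the leading term and \cite{Pan,EMP,PP1} for the second. The later terms depend on how the maximum is reached. With $s$ denoting arc-length, our standing hypothesis is
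\[
\text{Assumption (A)}\qquad
\begin{cases}
\kappa=\km\text{ at exactly one point of $\Gamma$, which we label }s=0;\\
k_2:=-\kappa''(0)>0.
\end{cases}
\]
Our purpose is to give a simpler proof of the following result.

\begin{thm}[Helffer--Kachmar \cite{HK}]\label{thm:main}
Assume {\rm(A)} and let $n\ge1$. There are real numbers $(\beta_{j,n})_{j\ge0}$ such that, for every integer $M\ge0$, as $\gamma\to-\infty$,
\[
\lambda_n(\gamma)=-\gamma^2+\gamma\km+(2n-1)\sqrt{\frac{k_2}2}\,|\gamma|^{1/2}
+\sum_{j=0}^M\beta_{j,n}|\gamma|^{-j/2}+\cO\big(|\gamma|^{-(M+1)/2}\big).
\]
\end{thm}

The proof in \cite{HK} adapts the method of Fournais and Helffer \cite{FH} and has two parts. Trial states produce eigenvalues with complete expansions, and a lower bound shows that no eigenvalue has been missed. The lower bound uses the spectra of truncated and weighted one-dimensional operators, normal and tangential Agmon estimates, and approximate projections onto the transverse ground state.

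Pankrashkin and Popoff \cite{PP2} later compared $\lambda_n(\gamma)$, up to $\cO(1)$, with the $n$-th eigenvalue of $-\partial_s^2-\gamma^2+\gamma\kappa$ on $\Gamma$. They use bracketing, the asymptotics of Robin problems on an interval, and a decomposition along the transverse ground state. See \cite{KRRS} for an abstract approach to such reductions and \cite{HKR} for the tunneling effect. The shortest earlier route to Theorem~\ref{thm:main} that we know combines \cite{PP2}, the harmonic approximation on $\Gamma$, and the trial states of \cite{HK}.

We keep the two-part scheme and the scaling of \cite{HK}, and simplify each part. For the lower bound, one integration by parts writes the quadratic form as a square plus a potential which confines in both rescaled variables. This identity replaces all the localization estimates and the reduction to $\Gamma$. The trial states are obtained by repeating one algebraic correction step. Finally, we let the small parameter take both signs, which removes the odd powers of $|\gamma|^{-1/4}$ without following parities through the construction. Besides the min-max principle and the spectral theorem, we use only the Hermite basis and Rellich's theorem on a rectangle. The method does not give the exponential decay of eigenfunctions, which the theorem does not require.

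Two of these devices are borrowed. Completing a square is the classical way to prove Hardy inequalities; see \cite{KL,KY} for such inequalities with Robin conditions. Blowing up and passing to a weak limit is the lower-bound half of a $\Gamma$-convergence argument, of the kind used by Bouchitt\'e, Mascarenhas and Trabucho \cite{BMT} to obtain a harmonic oscillator in thin Robin tubes. What makes them effective here is the choice of the function $\chi$ in Lemma~\ref{lem:square}.

\section{Reformulation with a small parameter}

For real $\eps\neq0$, \emph{of either sign}, we put $\gamma=-\eps^{-4}$ and
\[
\cL_\eps=\eps^2\big(\mathcal P^\gamma+\gamma^2-\gamma\km\big).
\]
We may work with real-valued functions. The quadratic form of $\cL_\eps$ is
\begin{equation}\label{eq:q}
q_\eps(u)=\int_\Omega\Big(\eps^2|\nabla u|^2+(\eps^{-6}+\eps^{-2}\km)u^2\Big)dx-\eps^{-2}\int_\Gamma u^2\,ds,
\end{equation}
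and its min-max values $\mu_n(\eps)$ satisfy
\begin{equation}\label{eq:lambda-mu}
\lambda_n(\gamma)=-\gamma^2+\gamma\km+\eps^{-2}\mu_n(\eps).
\end{equation}
Set $\omega=\sqrt{k_2/2}$ and $e_n=(2n-1)\omega$. We will prove:

\begin{thm}\label{thm:eps}
For every $n\ge1$ there are real numbers $(c_j)_{j\ge1}$ such that, for every $m\ge1$,
\[
\mu_n(\eps)=e_n+\sum_{j=1}^{m-1}c_j\eps^j+\cO(|\eps|^m)
\]
as $\eps\to0$ through both positive and negative values.
\end{thm}

Theorem~\ref{thm:main} follows at once. Indeed, $\mu_n(-\eps)=\mu_n(\eps)$, so $c_j=0$ for odd $j$ by uniqueness of asymptotic expansions. It remains to use \eqref{eq:lambda-mu} with $\eps^2=|\gamma|^{-1/2}$, $m=2M+4$ and $\beta_{j,n}=c_{2j+2}$.

Sections~\ref{sec:coord} and~\ref{sec:aux} contain the preliminaries. The trial states are built in Section~\ref{sec:trial}, and Section~\ref{sec:lower} gives the lower bound and concludes the proof. From now on, $0<|\eps|\le1$.

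\section{Coordinates near the boundary}\label{sec:coord}

Let $t=\dist(x,\Gamma)$, and let $s$ be the arc-length coordinate of the point of $\Gamma$ closest to $x$. Put
\[
a=1-t\kappa(s),\qquad b=\frac{\kappa(s)}{a}=-\frac{\partial_ta}{a}.
\]
Fix $\delta>0$ so small that $(s,t)$ are smooth coordinates on the collar $\{t\le\delta\}$ of $\overline\Omega$, that $\frac12\le a\le2$ there, and that each component of $\Gamma$ is longer than $2\delta$. In the collar,
\[
dx=a\,ds\,dt,\qquad|\nabla u|^2=a^{-2}(\partial_su)^2+(\partial_tu)^2,\qquad
-\Delta=-(a^{-1}\partial_s)^2-\partial_t^2+b\,\partial_t.
\]

Near the point of maximal curvature we write $s=\eps\sigma$ and $t=\eps^4\tau$, with $(\sigma,\tau)$ in
\[
D_\eps=\{|\eps\sigma|<\delta,\ 0<\eps^4\tau<\delta\}\subset\R^2_+:=\R\times(0,\infty).
\]
Functions of $(s,t)$, such as $a$ and $b$, are then evaluated at $(\eps\sigma,\eps^4\tau)$. We have $dx=|\eps|^5a\,d\sigma\,d\tau$, and the differential expression of $\cL_\eps$ becomes
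\begin{equation}\label{eq:L}
\cL_\eps=\eps^{-6}T+\eps^{-2}bB+K_\eps,
\end{equation}
where
\begin{gather*}
B=\partial_\tau+1,\qquad T=1-\partial_\tau^2,\\
K_\eps=-a^{-2}\partial_\sigma^2+\eps a^{-3}(\partial_sa)\,\partial_\sigma+\eps^{-2}(\km-b).
\end{gather*}
The Robin condition reads $Bu=0$ at $\tau=0$.

\section{Two model operators}\label{sec:aux}

The two operators are $T$ and the harmonic oscillator $H=-\partial_\sigma^2+\omega^2\sigma^2$. The Hermite functions $(h_k)_{k\ge1}$ form an orthonormal basis of $L^2(\R)$ with $Hh_k=e_kh_k$, and $h_k$ is $e^{-\omega\sigma^2/2}$ times a polynomial of degree $k-1$. We put
\[
u_0(\tau)=\sqrt2\,e^{-\tau},\qquad\psi_k(\sigma,\tau)=h_k(\sigma)u_0(\tau).
\]
The space
\[
\cE=\big\{p(\sigma,\tau)\,e^{-\tau-\omega\sigma^2/2}:\ p\text{ a real polynomial}\big\}\subset L^2(\R^2_+)
\]
is stable under differentiation and under multiplication by polynomials. Let $\cE_0$ be the subspace where $p$ does not depend on $\tau$. It consists of the finite linear combinations of the $\psi_k$, and both $B$ and $T$ vanish on it. The elements of $\cE_0$ and of $\tau^2\cE$ satisfy the Robin condition.

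\begin{lem}\label{lem:alg}
Let $n\ge1$. Every $r\in\cE$ can be written as
\[
r=c\,\psi_n+(H-e_n)f+Tg\qquad\text{with }c\in\R,\ f\in\cE_0,\ g\in\tau^2\cE.
\]
\end{lem}

\begin{proof}
For $\varphi\in\cE_0$ and $d\ge1$,
\[
T(\tau^{d+1}\varphi)=(d+1)(2\tau^d-d\,\tau^{d-1})\varphi.
\]
If the polynomial factor of $r$ has degree $d\ge1$ in $\tau$, we can lower that degree by subtracting such a term. After finitely many steps we obtain $g\in\tau^2\cE$ with $r-Tg\in\cE_0$, say $r-Tg=\sum_kr_k\psi_k$. Take $c=r_n$ and $f=\sum_{k\ne n}r_k\psi_k/(e_k-e_n)$.
\end{proof}

\section{Trial states to all orders}\label{sec:trial}

\begin{pro}\label{pro:trial}
For every $n\ge1$ there are real numbers $(c_j)_{j\ge1}$ such that, for every $m\ge1$, the polynomial $E_m=e_n+\sum_{j=1}^{m-1}c_j\eps^j$ satisfies
\[
\dist\big(E_m,\Sp\cL_\eps\big)=\cO(|\eps|^m)
\]
as $\eps\to0$ through both positive and negative values.
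\end{pro}

\begin{proof}
\emph{Step 1. Expansion of the operator.}
Call a family of functions $F_\eps\in L^2(D_\eps)$ \emph{regular}, with \emph{leading term} $w_0$, if there are $w_0,w_1,\ldots\in\cE$ such that
\[
\Big\|F_\eps-\sum_{j<N}\eps^jw_j\Big\|_{L^2(D_\eps)}=\cO(|\eps|^N)\qquad\text{for every }N.
\]
Regular families can be added, and multiplied by polynomials in $\eps$. If the leading term of $F_\eps$ is zero, then $F_\eps/\eps$ is regular.

Let $w\in\cE$ and let $G$ be smooth on $[-\delta,\delta]\times[0,\delta]$. Then $G(\eps\sigma,\eps^4\tau)w$ is regular, and its expansion is found by inserting the Taylor series of $G$ at the origin. Indeed, the Taylor remainder of order $N$ is at most $C_N|\eps|^N(|\sigma|+\tau)^N$ on $D_\eps$, and $(|\sigma|+\tau)^Nw\in L^2(\R^2_+)$. Since
\[
a(0,0)=1,\qquad\km-b=\omega^2s^2+\cO(|s|^3+t),
\]
it follows that $K_\eps w$ is regular with leading term $Hw$. For $f\in\cE_0$ and $g\in\cE$, formula \eqref{eq:L} gives
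\begin{equation}\label{eq:key}
\cL_\eps(f+\eps^6g)=K_\eps f+Tg+\eps^4bBg+\eps^6K_\eps g.
\end{equation}
This family is therefore regular, with leading term $Hf+Tg$.

\smallskip
\emph{Step 2. The iteration.}
We construct $E_m$ and a function $\Psi_m$ such that
\begin{equation}\label{eq:ind}
(\cL_\eps-E_m)\Psi_m=\eps^mF_\eps\qquad\text{for some regular family }F_\eps.
\end{equation}
The function $\Psi_m$ will be a polynomial in $\eps$, with coefficients in $\cE_0+\tau^2\cE$ and constant term $\psi_n$. By \eqref{eq:key}, we can start with $\Psi_1=\psi_n$ and $E_1=e_n$.

Given \eqref{eq:ind}, use Lemma~\ref{lem:alg} to write the leading term of $F_\eps$ as $c_m\psi_n+(H-e_n)f+Tg$, and set
\[
\Psi_{m+1}=\Psi_m-\eps^m(f+\eps^6g),\qquad E_{m+1}=E_m+c_m\eps^m.
\]
Then
\[
(\cL_\eps-E_{m+1})\Psi_{m+1}
=\eps^m\Big[F_\eps-c_m\Psi_m-(\cL_\eps-E_{m+1})(f+\eps^6g)\Big].
\]
By \eqref{eq:key}, the bracket is regular with leading term zero. This is \eqref{eq:ind} for $m+1$.

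\smallskip
\emph{Step 3. Cut-off.}
Choose $\zeta\in C_c^\infty(-\delta,\delta)$ equal to $1$ on $[-\delta/2,\delta/2]$, and define on $\Omega$
\[
\phi=|\eps|^{-5/2}\zeta(s)\zeta(t)\,\Psi_m(s/\eps,t/\eps^4),
\]
extended by zero. This function satisfies the Robin condition, so it lies in the domain of $\cL_\eps$. By dominated convergence, $\|\phi\|_{L^2(\Omega)}\to\|\psi_n\|_{L^2(\R^2_+)}=1$.

In the variables $(\sigma,\tau)$, the commutator of $\cL_\eps$ with $\zeta(s)\zeta(t)$ is a first order operator. Its coefficients are $\cO(\eps^{-2})$ and are supported in $\{|\sigma|+\tau\ge\delta/(2|\eps|)\}$. On this set, the $H^1$ norm of $\Psi_m$ is exponentially small in $1/|\eps|$. Hence \eqref{eq:ind} gives $\|(\cL_\eps-E_m)\phi\|_{L^2(\Omega)}=\cO(|\eps|^m)$, and we conclude by the spectral theorem.
\end{proof}

\section{The lower bound and the end of the proof}\label{sec:lower}

\subsection{Completing the square}
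For $R>0$, let $S_R=(-R,R)\times(0,R)$. When $\eps$ is small, $S_R\subset D_\eps$, and we denote by $\Omega_{\eps,R}$ the corresponding subset of $\Omega$.

\begin{lem}\label{lem:square}
For small $\eps>0$, let $\chi=\max(1-t^2/\eps^2,0)$. There is a function $W_\eps\ge0$ on $\Omega$ such that, for all $u\in H^1(\Omega)$,
\begin{equation}\label{eq:square}
q_\eps(u)+3\|u\|^2_{L^2(\Omega)}
=\int_\Omega\Big(\big|\eps\nabla u+\eps^{-3}\chi u\,\nabla t\big|^2+W_\eps u^2\Big)dx.
\end{equation}
Moreover, there is $\theta>0$ such that, for every fixed $R>0$:
\begin{enumerate}
\item $W_\eps\to W_0:=\omega^2\sigma^2+2\tau^2-2\tau+3$ uniformly on $S_R$ as $\eps\to0_+$;
\item $W_\eps\ge\theta R^2$ on $\Omega\setminus\Omega_{\eps,R}$ for all sufficiently small $\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $a\chi=1$ at $t=0$ and $a\chi=0$ at $t=\eps$,
\[
-\int_\Gamma u^2\,ds=\int_\Gamma\int_0^\eps\partial_t(a\chi u^2)\,dt\,ds
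=\int_{\{t<\eps\}}\Big(2\chi u\,\partial_tu+(\partial_t\chi-b\chi)u^2\Big)dx.
\]
Inserting this into \eqref{eq:q} gives \eqref{eq:square}, with
\[
W_\eps=
\begin{cases}
3+\eps^{-6}(1-\chi^2)+\eps^{-2}(\km-b\chi+\partial_t\chi)&\text{if }t<\eps,\\
3+\eps^{-6}+\eps^{-2}\km&\text{if }t\ge\eps.
\end{cases}
\]
The second expression tends to $+\infty$, so only the region $t<\eps$ has to be examined. There, writing $\tau=t/\eps^4$ along the whole of $\Gamma$, we have
\[
1-\chi=\eps^6\tau^2,\qquad\partial_t\chi=-2\eps^2\tau,\qquad
b\chi-\kappa=\cO(t/\eps)=\cO(\eps^3\tau).
\]
Thus, uniformly in this region,
\[
W_\eps=\eps^{-2}\big(\km-\kappa(s)\big)+(1+\chi)\tau^2-2\tau+3+\cO(\eps\tau),
\]
which proves (1). For small $\eps$, the error term is at most $\tau$ in absolute value. As $\chi\ge0$ and $\tau^2-3\tau+3\ge\tau^2/4$, we get
\begin{equation}\label{eq:confine}
W_\eps\ge\eps^{-2}\big(\km-\kappa(s)\big)+\tau^2/4\ge0.
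\end{equation}
By (A) and compactness, there is $\theta\in(0,\frac14]$ such that $\km-\kappa\ge\theta s^2$ on the arc $|s|\le\delta$, and $\km-\kappa\ge\theta\delta^2$ on the rest of $\Gamma$. Together with \eqref{eq:confine}, this proves (2).
\end{proof}

\subsection{Passing to the limit}

\begin{pro}\label{pro:lower}
For every $n\ge1$, we have $\liminf_{\eps\to0}\mu_n(\eps)\ge e_n$.
\end{pro}

\begin{proof}
Let $\mu$ be this lower limit. By \eqref{eq:square}, $\mu\ge-3$, and we may assume that $\mu<\infty$. Since $\mu_n$ is even, there is a sequence $\eps\to0_+$ along which $\mu_n(\eps)\to\mu$.

By the definition of $\mu_n(\eps)$, we have $q_\eps(u)\le(\mu_n(\eps)+\eps)\|u\|_{L^2(\Omega)}^2$ on some $n$-dimensional subspace of $H^1(\Omega)$. In this subspace, choose $u_\eps$ with $\|u_\eps\|_{L^2(\Omega)}=1$ such that the function
\[
v_\eps(\sigma,\tau)=\eps^{5/2}u_\eps(\eps\sigma,\eps^4\tau)\ \text{ on }D_\eps,\qquad v_\eps=0\ \text{ on }\R^2_+\setminus D_\eps,
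\]
is orthogonal to $\psi_1,\dots,\psi_{n-1}$ in $L^2(\R^2_+)$. As $a\ge\frac12$, we have $\|v_\eps\|^2_{L^2(\R^2_+)}\le2$. Along a subsequence, $v_\eps$ therefore converges weakly in $L^2(\R^2_+)$ to a function $v$, which is also orthogonal to $\psi_1,\dots,\psi_{n-1}$.

Fix $R>0$. For small $\eps$, Lemma~\ref{lem:square} gives
\begin{multline}\label{eq:energy}
\int_{S_R}\Big(a^{-2}(\partial_\sigma v_\eps)^2+\eps^{-6}(\partial_\tau v_\eps+\chi v_\eps)^2+W_\eps v_\eps^2\Big)a\,d\sigma\,d\tau\\
+\theta R^2\Big(1-\int_{S_R}v_\eps^2\,a\,d\sigma\,d\tau\Big)\le\mu+3+o(1).
\end{multline}
Both terms on the left are non-negative, and $a$ and $\chi$ tend to $1$ uniformly on $S_R$. Hence $v_\eps$ is bounded in $H^1(S_R)$, and $Bv_\eps\to0$ in $L^2(S_R)$. It follows that $v_\eps\to v$ weakly in $H^1(S_R)$ and, by Rellich's theorem, strongly in $L^2(S_R)$. Since $R$ is arbitrary, $Bv=0$ on $\R^2_+$. Thus
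\[
v(\sigma,\tau)=h(\sigma)u_0(\tau),\qquad h\in L^2(\R)\cap H^1_{\rm loc}(\R),\qquad h\perp h_1,\dots,h_{n-1}.
\]

We now drop the term with $\eps^{-6}$ from \eqref{eq:energy} and let $\eps\to0$. By weak lower semicontinuity,
\[
\int_{S_R}\big((\partial_\sigma v)^2+W_0v^2\big)d\sigma\,d\tau
+\theta R^2\Big(1-\int_{S_R}v^2\,d\sigma\,d\tau\Big)\le\mu+3,
\]
and both terms on the left are still non-negative. Let $R\to\infty$. The bound on the second term forces $\|h\|_{L^2(\R)}=\|v\|_{L^2(\R^2_+)}=1$. Since $\int_0^\infty\tau^2u_0^2\,d\tau=\int_0^\infty\tau u_0^2\,d\tau=\frac12$, the bound on the first term becomes
\[
\int_\R\big(h'(\sigma)^2+\omega^2\sigma^2h(\sigma)^2\big)d\sigma\le\mu.
\]
The left side is the quadratic form of $H$, evaluated at a unit vector orthogonal to $h_1,\dots,h_{n-1}$. It is therefore at least $e_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
Fix $n$, and note that $e_1<\dots<e_n<2n\omega<e_{n+1}$. By Proposition~\ref{pro:lower}, $\mu_{n+1}(\eps)>2n\omega$ for small $|\eps|$. By the min-max principle, every point of $\Sp\cL_\eps$ below $2n\omega$ is then one of $\mu_1(\eps),\dots,\mu_n(\eps)$.

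On the other hand, Proposition~\ref{pro:trial} with $m=1$ gives a point of $\Sp\cL_\eps$ within $\cO(|\eps|)$ of each of the $n$ distinct numbers $e_1,\dots,e_n$. These points must be $\mu_1(\eps),\dots,\mu_n(\eps)$, in this order.

Now let $m\ge1$, and let $E_m$ be given by Proposition~\ref{pro:trial} for the index $n$. Since $E_m\to e_n$, the point of the spectrum closest to $E_m$ is $\mu_n(\eps)$ when $|\eps|$ is small. Hence $\mu_n(\eps)=E_m+\cO(|\eps|^m)$. This proves Theorem~\ref{thm:eps}, and with it Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMT} G.~Bouchitt\'e, L.~Mascarenhas, L.~Trabucho.
Thin waveguides with Robin boundary conditions.
\emph{J. Math. Phys.} 53 (2012), 123517. arXiv:1207.4492.

\bibitem{EMP} P.~Exner, A.~Minakov, L.~Parnovski.
Asymptotic eigenvalue estimates for a Robin problem with a large parameter.
\emph{Port. Math.} 71 (2014), 141--156.

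\bibitem{FH} S.~Fournais, B.~Helffer.
Accurate eigenvalue asymptotics for the magnetic Neumann Laplacian.
\emph{Ann. Inst. Fourier} 56 (2006), 1--67.

\bibitem{HK} B.~Helffer, A.~Kachmar.
Eigenvalues for the Robin Laplacian in domains with variable curvature.
\emph{Trans. Amer. Math. Soc.} 369 (2017), 3253--3287. arXiv:1411.2700.

\bibitem{HKR} B.~Helffer, A.~Kachmar, N.~Raymond.
Tunneling for the Robin Laplacian in smooth planar domains.
\emph{Commun. Contemp. Math.} 19 (2017), 1650030. arXiv:1509.03986.

\bibitem{KY} I.~Kombe, A.~Yener.
Weighted Hardy type inequalities with Robin boundary conditions.
arXiv:2106.03200.

\bibitem{KL} H.~Kova\v{r}\'{\i}k, A.~Laptev.
Hardy inequalities for Robin Laplacians.
\emph{J. Funct. Anal.} 262 (2012), 4972--4985. arXiv:1109.6603.

\bibitem{KRRS} D.~Krej\v{c}i\v{r}\'{\i}k, N.~Raymond, J.~Royer, P.~Siegl.
Reduction of dimension as a consequence of norm-resolvent convergence and applications.
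\emph{Mathematika} 64 (2018), 406--429. arXiv:1701.08819.

\bibitem{LP} M.~Levitin, L.~Parnovski.
On the principal eigenvalue of a Robin problem with a large parameter.
\emph{Math. Nachr.} 281 (2008), 272--281.

\bibitem{Pan} K.~Pankrashkin.
On the asymptotics of the principal eigenvalue for a Robin problem with a large parameter in planar domains.
\emph{Nanosystems: Phys. Chem. Math.} 4 (2013), 474--483.

\bibitem{PP1} K.~Pankrashkin, N.~Popoff.
Mean curvature bounds and eigenvalues of Robin Laplacians.
\emph{Calc. Var. Partial Differential Equations} 54 (2015), 1947--1961. arXiv:1407.3087.

\bibitem{PP2} K.~Pankrashkin, N.~Popoff.
An effective Hamiltonian for the eigenvalue asymptotics of the Robin Laplacian with a large parameter.
\emph{J. Math. Pures Appl.} 106 (2016), 615--650. arXiv:1502.00877.

\end{thebibliography}

\end{document}
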